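# Counting relations on Mal'cev algebras and majority algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all finite algebras with a Mal'cev term that admit only finitely many compatible relations up to conjunct-atomic interdefinability. We do the same for majority algebras up to polynomial equivalence. In the Mal'cev case, and in the majority case with constants, the number of strong partial clones above the clone is finite or continuum. Both results rest on a structure theorem valid for every finite algebra. We also answer a question of Schölzel by giving a clone on three elements whose interval of strong partial clones is countably infinite.

## 1. Introduction

Let $\mathbf A$ be a finite algebra. A *compatible relation* is a non-empty subuniverse $R\le \mathbf A^X$, where $X$ is finite and non-empty. *Definable* means definable by a conjunction of atomic formulas, with equality allowed. Following Davey and Pitkethly [DP], $\mathbf A$ *admits only finitely many relations* if its compatible relations fall into finitely many interdefinability classes.

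Let $\mathcal L(\mathbf A)$ be the lattice of sets of compatible relations that are closed under definability. It is finite exactly when $\mathbf A$ admits only finitely many relations. In duality theory, its elements are the relational alter egos of $\mathbf A$ up to structural equivalence. By the Galois theory of Geiger and Romov [G, R], it is dually isomorphic to the lattice of strong (restriction-closed) partial clones containing the clone of $\mathbf A$.

### Previous results

If $\mathcal L(\mathbf A)$ is finite, then $\mathbf A$ has a near-unanimity term. Moreover, no *divisor* of $\mathbf A$ (quotient of a subalgebra) has non-permuting congruences or is the square of a non-trivial algebra [DP]. Quasi-primal algebras admit only finitely many relations [DPW]. Classifications are known for Boolean algebras and lattices [DP], Heyting algebras [DP, NP], and Ockham algebras [DNP].

In clone theory the corresponding question is Lau's problem. On two elements, the set of partial clones with a given total part is finite or of size continuum [CHSW]. Schölzel [S] proved the same for strong partial clones. He asked whether a countably infinite interval can occur on a larger set [S, §7]. On larger sets, finiteness has been decided for the maximal clones; see [HL, A].

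### New results

Call a congruence of an algebra a *side* if it is incomparable with some other congruence.

**Theorem 1.** *Let $\mathbf A$ be a finite algebra with a Mal'cev term. Then $\mathbf A$ admits only finitely many relations if and only if the following hold.*

1. *$\mathbf A$ has a majority term.*
2. *The congruence lattice of every subalgebra is a stack of two-element chains and four-element Boolean lattices, with the top of each identified with the bottom of the next.*
3. *Whenever $\mathbf S,\mathbf T\le\mathbf A$, the congruence $\kappa$ of $\mathbf S$ is contained in a side, and $\varphi\colon\mathbf T\to\mathbf S/\kappa$ is a surjective homomorphism, we have $S\subseteq T$ and $\varphi(s)=s/\kappa$ for all $s\in S$.*

*If any condition fails, then $|\mathcal L(\mathbf A)|=2^{\aleph_0}$.*

The conditions are decidable for algebras of finite signature. The theorem applies to all finite groups, rings, loops, Heyting algebras, residuated lattices and Boolean algebras with operators.

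For example, $\mathcal L(\mathbf A)$ is finite whenever $\mathbf A$ generates an arithmetical variety and every subalgebra has a chain as its congruence lattice. This includes quasi-primal algebras, Heyting chains and all finite totally ordered residuated lattices.

Let $\operatorname{Ref}\mathbf A$ be the set of reflexive compatible binary relations. Call it a *tower* if there are congruences $\Delta=\gamma_0<\dots<\gamma_n=A^2$ such that:

* every member of $\operatorname{Ref}\mathbf A$ lies in some interval $[\gamma_{i-1},\gamma_i]$;
* strictly between $\gamma_{i-1}$ and $\gamma_i$ there is either at most one member, or exactly two, which are incomparable and transitive.

We count the one-element case as a tower.

**Theorem 2.** *Let $\mathbf A$ be any finite algebra. If $|\mathcal L(\mathbf A)|<2^{\aleph_0}$, then $\operatorname{Ref}\mathbf B$ is a tower for every divisor $\mathbf B$ of $\mathbf A$.*

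**Theorem 3.** *Let $\mathbf A$ be a finite algebra with a majority term, in which every constant map is a term operation. Then $\mathcal L(\mathbf A)$ is finite if $\operatorname{Ref}\mathbf A$ is a tower, and has size $2^{\aleph_0}$ otherwise.*

The set $\operatorname{Ref}\mathbf A$ depends only on the polynomial operations. So a finite majority algebra, in particular a finite lattice-based algebra, is polynomially equivalent to one admitting only finitely many relations exactly when $\operatorname{Ref}\mathbf A$ is a tower.

**Theorem 4.** *On a three-element set:*

*(a) there is a clone that is the total part of exactly $\aleph_0$ strong partial clones, and is contained in exactly $\aleph_0$ of them;*

*(b) there are infinitely many clones admitting only finitely many relations, and the least arities of their near-unanimity operations are unbounded.*

Part (a) answers Schölzel's question on the smallest possible set. It also shows that the dichotomies in Theorems 1 and 3 do not extend to all finite algebras.

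We do not obtain a classification of arbitrary finite algebras. Outside the classes of Theorems 1 and 3, our general result is the necessary condition of Theorem 2.

### Standard facts used

* **Baker–Pixley [BP].** In the presence of a majority term, every compatible relation is determined by its projections onto at most two coordinates.
* In the presence of a Mal'cev term $d$, reflexive compatible binary relations are congruences, and congruences permute.
* If a finite algebra has a Mal'cev term but no majority term, then some divisor has a non-zero abelian congruence [HH, FM].
* If $\mu$ is an abelian congruence of a Mal'cev algebra, each $\mu$-class is an abelian group in which $d(x,y,z)=x-y+z$. The relation $\{(x,y,z,d(x,y,z)):x\mathrel\mu y\mathrel\mu z\}$ is compatible [FM, Ch. 5].

## 2. Two criteria

For $R\le\mathbf A^X$, write $R_{st}=\{(r(s),r(t)):r\in R\}$. Call $R$ *reduced* if no two distinct coordinates agree on all of $R$. Every relation is interdefinable with a reduced one.

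For $Q\le\mathbf A^Y$, a *morphism* $h\colon Q\to R$ is a map $h\colon Y\to X$ such that $r\circ h\in Q$ for all $r\in R$. Thus morphisms are the atomic formulas in $Q$ that hold throughout $R$. They satisfy
$$R_{h(s)h(t)}\subseteq Q_{st}.$$
This way of studying definability follows [DP].

**Lemma 5.** *Suppose there is $N$ with the following property: for every reduced $R\le\mathbf A^X$ and $a\in A^X\setminus R$, some endomorphism $e$ of $R$ has $|e(X)|\le N$ and $a\circ e\notin R$. Then $\mathcal L(\mathbf A)$ is finite.*

*Proof.* For each endomorphism $e$ with $|e(X)|\le N$, the relation
$$Q_e=\{b\in A^{e(X)}:b\circ e\in R\}$$
is definable from $R$. By hypothesis, $a\in R$ if and only if $a|_{e(X)}\in Q_e$ for all these $e$. So every closed set is generated by its members of arity at most $N$. ∎

Call an infinite sequence of pairs $(R^i,a^i)$ *independent* if each $R^i$ is reduced, $a^i\notin R^i$, and
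$$a^j\circ h\in R^i\quad\text{for every morphism }h\colon R^i\to R^j\text{ with }i\ne j.$$

**Lemma 6.** *If a divisor of $\mathbf A$ has an independent sequence, then $|\mathcal L(\mathbf A)|=2^{\aleph_0}$.*

*Proof.* Take the preimages of the relations under the quotient map, and lift the tuples. This does not change the morphisms, so $\mathbf A$ has an independent sequence.

The tuple $a^j$ satisfies every equality, and every atomic formula in the other $R^i$, that holds throughout $R^j$. Hence $R^j$ is not definable from the others. Different subfamilies therefore generate different closed sets. ∎

## 3. A family of graphs

Distances in fences and crowns were used in [DNP] to produce inequivalent relations. We need independent relations, and obtain them by controlling distances to three points.

Regard graphs as metric spaces in which each edge is an interval of length $1$. Put $L=100$. For a prime $p$, construct $G_p$ from three *hubs* $t_i$ ($i\in\mathbb Z_3$) and *rim vertices* $c_i$ ($i\in\mathbb Z_{3p}$). Join $c_i$ to $c_{i+1}$ by a path of length $L$. Join $c_i$ to $t_{i\bmod3}$ by another path of length $L$, called a *spoke*. Distinct hubs are at distance $3L$.

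We use two extensions.

* $H_p$ is $G_p$ with a pendant path of length $2L$ at $t_1$. This path has midpoint $m$ and far end $z$.
* $K_p$ is $G_p$ with a pendant edge at $t_0$ and a new path of length $4L$ from $t_1$ to $t_2$.

Call a map $f$ *almost non-expanding* if $d(fx,fy)\le d(x,y)+2$ for all $x,y$.

**Lemma 7.** *Let $f$ be an almost non-expanding map from the vertices of $G_p$ into $H_q$ or $K_q$. Suppose that $d(ft_i,t_{\pi(i)})\le4$ for all $i$, where $\pi$ is a permutation of $\mathbb Z_3$. Then $p=q$.*

*Proof.* Read arguments of $\pi$ modulo $3$. The point $f(c_i)$ is within $L+6$ of $t_{\pi(i)}$ and within $2L+6$ of both other hubs. It is not on an added path, since every point of such a path is at least $3L$ from some hub.

A point at distance $\lambda$ along a spoke from its hub is at distance $3L-\lambda$ from the other hubs. Hence $f(c_i)$ is within $6$ of a rim vertex $c_{k(i)}$ with $k(i)\equiv\pi(i)\pmod3$.

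Now $d(c_{k(i)},c_{k(i+1)})\le L+14<2L$, so $k(i+1)=k(i)\pm1$. The sign is determined by $\pi(i+1)-\pi(i)\in\mathbb Z_3$, which does not depend on $i$. Going once around the rim gives $3q\mid3p$. ∎

Call the pairs $(t_0,z)$ and $(t_2,m)$ the *links* of $H_p$. They do not count towards distances. A link *covers* a link of $H_q$ under $f$ if its two ends are sent within distance $2$ of the two ends of that link, in either order.

**Lemma 8.** *Let $f$ map the vertices of $H_p$ into $H_q$. Suppose that:*

*(i) $f$ is almost non-expanding;*

*(ii) each link either covers a link or has its ends sent within distance $2$ of each other;*

*(iii) some link covers $(t_0,z)$.*

*Then $p=q$.*

*Proof.* We have $d(t_0,z)=5L$ and $d(t_2,m)=4L$. So $(t_2,m)$ cannot cover $(t_0,z)$, and therefore $(t_0,z)$ does. It follows that
$$d(ft_2,fm)\ge(5L-4)-(3L+2)-(L+2)>2.$$
Thus $(t_2,m)$ covers $(t_2,m)$.

The only ends of different links at distance less than $3L$ are $m$ and $z$. Since $d(fm,fz)\le L+2$, each of $t_0,t_2,m,z$ is sent within $2$ of its namesake.

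Finally, $ft_1$ is within $L+4$ of $m$ and within $3L+4$ of $t_0$. As $t_1$ separates $m$ from $t_0$, we get $d(ft_1,t_1)\le4$. Apply Lemma 7. ∎

## 4. Proof of Theorem 2

**Proposition 9.** *Let $\mathbf B$ be a finite algebra with no independent sequence, and let $\gamma$ be a congruence. Put $\mathcal R=\{u\in\operatorname{Ref}\mathbf B:u\subsetneq\gamma\}$.*

*(A) If $V\subseteq\mathcal R$ generates $\gamma$ as an equivalence relation, then every $u\in\mathcal R$ is contained in $v$ or $v^{-1}$ for some $v\in V$.*

*(B) If $v\in\mathcal R$ and $v\circ v=v\circ v^{-1}=v^{-1}\circ v=\gamma$, then $v$ is symmetric.*

*Proof of (A).* Suppose that $u$ is a counterexample. We may assume that $V$ is closed under converses and that $\Delta\notin V$. Choose $v_1,\dots,v_k\in V$ with
$$v_1\circ\dots\circ v_k=\gamma,\qquad v_{k+1-i}=v_i^{-1}.$$

Subdivide each edge of $H_p$ into $k$ arcs labelled $v_1,\dots,v_k$. An arc traversed backwards has the converse label, so an edge reads the same in both directions. Add the two links as arcs labelled $u$. Let $R^p$ consist of all assignments of elements of $B$ to the vertices of this labelled graph that satisfy every label.

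Call a path in the labelled graph *short* if it contains no whole edge of $H_p$. We claim:

> $(*)$ Either $R^p_{st}=\gamma$, or $R^p_{st}$ is the composite of the labels on a short path from $s$ to $t$.

Every solution takes its values in one $\gamma$-class. The graph $H_p$ is built from paths of length $L$. From each, delete the interior of a two-edge segment avoiding $s$ and $t$. What remains, including the links, is a forest. Every solution on this forest with values in one $\gamma$-class extends across the deleted segments.

Since all labels are reflexive, $R^p_{st}$ is the composite along the forest path from $s$ to $t$, or is $\gamma$ if there is no such path. If the path contains a whole edge, its composite is $\gamma$. This proves $(*)$. As no label is $\Delta$, it also shows that $R^p$ is reduced.

Choose $(b,b')\in\gamma\setminus u$. Let $a^p$ satisfy every label except that of the link $(t_0,z)$, with $a^p(t_0)=b$ and $a^p(z)=b'$. For this we can use the value $b$ everywhere outside the path from $m$ to $z$.

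Let $h\colon R^p\to R^q$ be a morphism with $a^q\circ h\notin R^p$. We verify the hypotheses of Lemma 8.

By $(*)$, the ends of an arc labelled $w$ are sent to the ends of a short path whose composite is contained in $w$. This gives (ii). If $w\in V$, that path contains no link, because a composite of reflexive relations contains each factor.

Some arc has its label violated by $a^q\circ h$. The corresponding short path must use the link $(t_0,z)$. So that arc is a link, and (iii) holds.

For (i), call a link-free path, or its word of labels, *light* if its composite is contained in a member of $V$. Subpaths of light paths are light, and no light path contains a whole edge. Let $n(\ell)$ be the least number of light factors into which $(v_1\cdots v_k)^\ell$ can be cut. The last factor always lies inside the last block, so $n$ is strictly increasing.

Let $s,t$ be vertices of $H_p$ at distance $\ell$. Cut a geodesic between them into $n(\ell)$ light paths. By $(*)$, $h$ sends the ends of each to the ends of a light path. Concatenate these image paths and cancel backtracking. The result is a non-backtracking walk from $hs$ to $ht$ made of at most $n(\ell)$ light paths.

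If this walk traverses $\ell'$ whole edges, then $n(\ell')\le n(\ell)$, so $\ell'\le\ell$. Its length is therefore at most $\ell+2$, which proves (i).

Lemma 8 gives $p=q$. Thus $(R^p,a^p)$ is an independent sequence, a contradiction.

*Proof of (B).* Suppose that $v$ is not symmetric. For each edge of $H_p$, put a directed triangle on its two ends and its midpoint. Add the links as arcs, label every arc $v$, and let $R^p$ be the set of solutions.

Since $v\circ v=\gamma$, the solutions of a single triangle project onto $v$ on each arc. Every composite of two relations from $\{v,v^{-1}\}$ is $\gamma$. Apply the cutting argument above, which now leaves a forest of triangles and links. It shows that $R^p_{st}=v$ for an arc $(s,t)$, and that $R^p_{st}=\gamma$ for distinct non-adjacent $s,t$. In particular, $R^p$ is reduced.

As $v^{-1}\not\subseteq v$, a morphism $h\colon R^p\to R^q$ sends each arc to an arc or a point. It therefore sends each triangle to a triangle or a point. Links lie in no triangle, so (i) and (ii) hold.

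Choose $a^p$ as before, violating only $(t_0,z)$. If $a^q\circ h\notin R^p$, some arc is sent onto $(t_0,z)$, and that arc must be a link. Lemma 8 again yields an independent sequence. ∎

*Proof of Theorem 2.* By Lemma 6, Proposition 9 applies to every divisor $\mathbf B$. Fix a congruence $\gamma\ne\Delta$, and define $\mathcal R$ as above. We find a congruence $\theta\in\mathcal R$, comparable with every member of $\mathcal R$, such that $[\theta,\gamma]$ has a permitted form. Descending from $\gamma=B^2$ then gives the tower.

Call $v\in\mathcal R$ a *generator* if it generates $\gamma$ as an equivalence relation.

*Case 1: there is a generator $v$.* By (A), every member of $\mathcal R$ lies in $v$ or $v^{-1}$. This applies to every generator, so by cardinality the only generators are $v$ and $v^{-1}$.

The non-generators cannot jointly generate $\gamma$, since (A) would then put $v$ inside one of them. Let $\theta$ be the congruence they generate. Then $\theta\in\mathcal R$, so $\theta\subseteq v\cap v^{-1}$.

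If $v$ is symmetric, we are done. Otherwise $v\circ v^{-1}$ and $v^{-1}\circ v$ properly contain $v$, so both equal $\gamma$. By (B), $v\circ v\ne\gamma$. Hence $v\circ v=v$, and $v,v^{-1}$ are incomparable transitive relations.

*Case 2: there is no generator.* The maximal members of $\mathcal R$ are then congruences. If there is only one, call it $\theta$.

Otherwise take two of them, $\alpha$ and $\beta$. They generate $\gamma$, so by (A) every member of $\mathcal R$ lies in one of them. If $u\subseteq\alpha$ and $u\not\subseteq\beta$, then $\{u,\beta\}$ generates $\gamma$, and (A) forces $u=\alpha$. The same holds with $\alpha$ and $\beta$ exchanged. Take $\theta=\alpha\cap\beta$. ∎

## 5. Proof of Theorem 3

By Theorem 2, it remains to prove finiteness when $\operatorname{Ref}\mathbf A$ is a tower.

Let $R\le\mathbf A^X$ and $a\notin R$. Every $R_{st}$ is reflexive. By Baker–Pixley, there are $x,y$ with $(a(x),a(y))\notin R_{xy}$. Choose them with $u=R_{xy}$ minimal under inclusion. Write $s\to t$ if $u\not\subseteq R_{st}$, and let $Z$ be the set of coordinates reachable from $x$, including $x$.

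We claim that $y\notin Z$. If $u=\Delta$, there are no arrows. Otherwise $\gamma_{i-1}\subsetneq u\subseteq\gamma_i$ for some $i$. Suppose there is a path from $x$ to $y$.

* If $u=\gamma_i$, every $R_{st}$ on the path is properly contained in $u$. By minimality, $a$ satisfies all of them. Transitivity gives $(a(x),a(y))\in u$, a contradiction.
* If $u\ne\gamma_i$, every $R_{st}$ on the path lies in a single transitive relation $w\not\supseteq u$. Here $w$ is the other relation strictly inside the interval if there is one, and $\gamma_{i-1}$ otherwise. Then $u=R_{xy}\subseteq w$, a contradiction.

Let $e$ send $Z$ to $x$ and its complement to $y$. For $s\in Z$ and $t\notin Z$ we have $R_{xy}\subseteq R_{st}$. Together with reflexivity and Baker–Pixley, this makes $e$ an endomorphism. Since $a\circ e\notin R$, Lemma 5 applies with $N=2$. ∎

## 6. Theorem 1: necessity

Let $\mathbf A$ have a Mal'cev term $d$. If condition 2 fails, Theorem 2 gives $|\mathcal L(\mathbf A)|=2^{\aleph_0}$. For the other two conditions we construct independent sequences.

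### Failure of condition 1

Take a divisor $\mathbf B$ with a non-zero abelian congruence $\mu$. In the group on a non-trivial $\mu$-class, choose an element $c$ of prime order $p$.

For $X\subseteq\mathbb F_p^D$, let $R(X)$ consist of the restrictions to $X$ of the maps $g\colon\mathbb F_p^D\to B$ that take values in one $\mu$-class and satisfy
$$g(x-y+z)=d(gx,gy,gz).$$
This is a reduced compatible relation.

For $f\colon X\to\mathbb F_p$, the tuple $f\cdot c$ lies in $R(X)$ exactly when $f$ extends to an affine function. Indeed, any extension $g$ takes values in the $p$-torsion subgroup, which projects linearly onto $\langle c\rangle$. Applying this to coordinate functions shows that every morphism $R(Y)\to R(X)$ is the restriction of an affine map.

We use a probabilistic argument in the style of Erdős's graphs of large girth and chromatic number. Choose $X_n\subseteq\mathbb F_p^{D_n}$ recursively so that:

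* **(a)** $X_n$ is affinely dependent;
* **(b)** every subset of size at most $\ell=\max(p^2,|X_1|,\dots,|X_{n-1}|)$ is affinely independent;
* **(c)** $X_n$ meets every affine subspace of codimension at most $k=\max(0,D_1,\dots,D_{n-1})$.

To do so, choose $D^2$ points of $\mathbb F_p^D$ uniformly and independently. The probability that some $\ell$ of them are dependent, counting repetitions as dependences, is at most $D^{2\ell}\ell p^{\ell-D}$. The probability that (c) fails is at most $p^{k(D+1)}(1-p^{-k})^{D^2}$. Both tend to $0$ as $D\to\infty$. Finally, (a) holds once $D^2>D+1$.

By (a), choose $f_n\colon X_n\to\mathbb F_p$ with no affine extension, and put $a^n=f_n\cdot c$. Let $h\colon R(X_m)\to R(X_n)$ be a morphism.

If $m<n$, then $h(X_m)$ is affinely independent by (b). If $m>n$, then $X_m$ meets every non-empty fibre of an affine extension of $h$. So $h(X_m)$ is an affine subspace contained in $X_n$. By (b) it contains no plane, so it has at most $p$ points and is again independent.

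In both cases $f_n$ agrees on $h(X_m)$ with an affine function. Hence $a^n\circ h\in R(X_m)$, and the sequence $(R(X_n),a^n)$ is independent.

### Failure of condition 3

Let $\mathbf S,\mathbf T,\kappa,\varphi$ witness the failure. Choose incomparable congruences $\alpha,\beta$ of $\mathbf S$ with $\kappa\le\alpha$. Put
$$\gamma=\alpha\circ\beta,\qquad M=\{(s,t)\in S\times T:s/\kappa=\varphi(t)\}.$$
The compatible relation $M$ projects onto $S$ and does not contain $\Delta_S$.

The graph $K_p$ is bipartite. Let $e_0$ be its pendant edge, with leaf $o$. Colour the vertices properly with the colours $\alpha$ and $\beta$, giving $o$ the colour $\alpha$. The midpoint of the added path from $t_1$ to $t_2$ then has colour $\beta$. Call the two edges at this midpoint $e_1$ and $e_2$.

The coordinates of $R^p$ are the edges of $K_p$ and one extra coordinate $\ast$. The constraints are:

* edges take values in $S$;
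* edges meeting at a vertex take values related by its colour;
* the values at $(e_0,\ast)$ belong to $M$.

All solutions arise as follows. Choose a $\gamma$-class. At each vertex, choose a class of its colour inside that $\gamma$-class. On each edge, choose an element in the intersection of the two classes, which is non-empty by permutability. Finally choose a value at $\ast$.

Regard $\ast$ as having the same ends as $e_0$. The description of the solutions shows that $R^p$ is reduced, and gives two facts.

*If $s,t$ have no common end, then $R^p_{st}$ is contained in neither $\alpha$ nor $\beta$.* One of them is an edge whose value can range over any given $\gamma$-class while the other value stays fixed.

*If $R^p_{st}\subseteq M$, then $s\in\{e_0,\ast\}$.* Suppose that $s$ is another edge. If $t$ is an edge, then $\Delta_S\subseteq R^p_{st}$. If $t=\ast$, we can change the $\alpha$-class at $s$ without changing the value at $\ast$. Both contradict $R^p_{st}\subseteq M$.

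Consequently, a morphism $h\colon R^p\to R^q$ sends edges with a common end to coordinates with a common end, and $h(e_0)\in\{e_0,\ast\}$. Define the *height* of a coordinate as the distance from $o$ to its nearer end. By induction, $h$ does not increase the height of an edge. The greatest height is $5L$, attained only by $e_1$ and $e_2$.

Choose $(b,b')\in\alpha\setminus\beta$. Let $a^p$ have value $b'$ at $e_1$, value $b$ at all other edges, and an $M$-partner of $b$ at $\ast$. Then $a^p\notin R^p$. However, $a^p$ becomes a solution if we change only its value at $e_1$ to $b$, or only its value at $e_2$ to $b'$.

Suppose that $a^q\circ h\notin R^p$. Then some constrained pair is sent onto $\{e_1,e_2\}$. By heights, this pair is $\{e_1,e_2\}$.

The two end edges of the added path have height $3L+1$, and each is $2L-1$ steps from the corresponding $e_i$. It is the only edge of height at most $3L+1$ within that many steps of $e_i$. So $h$ sends the two end edges to the two end edges, in some order.

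For each vertex $x$, choose an edge at $x$, and let $f(x)$ be an end of its image under $h$. Use $e_0$ at $t_0$, and use the end edges of the added path at $t_1$ and $t_2$. Then $f$ is almost non-expanding and sends the hubs within distance $1$ of distinct hubs. Lemma 7 gives $p=q$. So $(R^p,a^p)$ is independent. ∎

## 7. Theorem 1: sufficiency

Assume conditions 1–3. Let $R\le\mathbf A^X$ and $a\notin R$. We verify the hypothesis of Lemma 5.

### Equations for $R$

For $x\in X$, let $\mathbf S_x$ be the image of the $x$th projection of the algebra $\mathbf R$, and let $\eta_x$ be its kernel. Let $J(x)$ be the set of proper meet-irreducible congruences of $\mathbf R$ above $\eta_x$. For $\xi\in J(x)$, let $\varphi_x^\xi\colon\mathbf S_x\to\mathbf R/\xi$ be the induced surjection.

By permutability, $R_{xy}$ is the fibre product of $\mathbf S_x$ and $\mathbf S_y$ over $\mathbf R/(\eta_x\vee\eta_y)$. Also $\eta_x\vee\eta_y=\bigcap(J(x)\cap J(y))$. By Baker–Pixley, a tuple $r$ belongs to $R$ if and only if, for all $x,y\in X$,
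$$r(x)\in S_x,\qquad \varphi_x^\xi(r(x))=\varphi_y^\xi(r(y))\quad\text{for all }\xi\in J(x)\cap J(y).\tag{1}$$

### Levels and clusters

Number the pieces of the stack $\operatorname{Con}\mathbf S_x$ from the top, starting with $1$. A two-element piece contributes its bottom to $J(x)$. A four-element piece contributes its two sides.

Call the number of the piece the *level* of the elements it contributes. The level of $\xi$ depends only on the interval above $\xi$, so it does not depend on $x$. Within $J(x)$, each element lies below all elements of smaller level.

For $j\ge1$, join $x$ and $y$ if $J(x)$ and $J(y)$ share an element of level $j$. Call the connected components the *$j$-clusters*, and let $X$ be the only $0$-cluster.

Coordinates sharing an element of level $j+1$ have the same elements of levels at most $j$. So each $j$-cluster is a union of $(j+1)$-clusters, called its *children*. All $|A|$-clusters are singletons.

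### Choosing two coordinates

If $a(x)\notin S_x$ for some $x$, choose such an $x$ and put $y=x$. Otherwise choose a failing equation in (1), given by $x,y,\xi$, with the level $k$ of $\xi$ as large as possible.

In the second case, $x$ and $y$ lie in different $(k+1)$-clusters. Indeed, along a chain joining them, the equations of level $k+1$ would hold and would imply the equation for $\xi$. Thus, in either case:

> $(**)$ If $x\ne y$ lie in the same $j$-cluster, with $j\ge1$, then they share an element of level $j$.

Every endomorphism $e$ fixing $x$ and $y$ satisfies $a\circ e\notin R$. Choose one with smallest image, and replace $R$ by its projection onto that image. Property $(**)$ persists, since clusters can only split. An endomorphism of the projection composes with $e$ to give an endomorphism of the original relation.

We may therefore assume that **every endomorphism fixing $x$ and $y$ is surjective**. It remains to bound $|X|$ in terms of $|A|$.

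Call a coordinate in a $j$-cluster *wide* if it has two elements of level $j$. Call the cluster wide if it contains a wide coordinate, and *narrow* otherwise.

### A wide cluster has at most four children

Let $C$ be a wide $j$-cluster. Form a graph whose vertices are the level-$j$ elements of its coordinates. Each wide coordinate gives an edge. This graph is connected, and every other coordinate of $C$ has exactly one vertex.

Suppose that a wide coordinate $w$ shares a vertex $\nu$ with $s\in C$. The kernel of $\varphi_w^\nu$ is a side. By condition 3, $S_w\subseteq S_s$ and $\varphi_s^\nu$ extends $\varphi_w^\nu$.

By connectivity, all wide coordinates of $C$ have the same algebra $\mathbf S$, and $S\subseteq S_s$ for all $s\in C$. Colour each vertex $\nu$ by the kernel of $\varphi_w^\nu$, where $w$ is any wide coordinate at $\nu$. The colours are the two sides in the $j$th piece of $\operatorname{Con}\mathbf S$. So the graph is bipartite.

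We claim that
$$\varphi_s^\xi|_S=\varphi_t^\xi|_S\qquad(s,t\in C,\ \xi\in J(s)\cap J(t)).\tag{2}$$
For level $j$ this was just shown. For smaller levels it follows by factoring through vertices and using connectivity.

If $\xi$ has larger level, it lies below a vertex. So the kernel $\kappa$ of $\varphi_s^\xi|_S$ lies below a side. Let $T$ be the preimage of $\varphi_s^\xi(S)$ under $\varphi_t^\xi$. Applying condition 3 to the surjection $\mathbf T\to\varphi_s^\xi(\mathbf S)\cong\mathbf S/\kappa$ proves (2).

By $(**)$, we can choose wide coordinates $x',y'\in C$, possibly equal, whose edges share a vertex and contain all vertices of whichever of $x,y$ lie in $C$. These edges form a path $P$ of length one or two. There is a colour-preserving retraction $\pi$ of the graph onto $P$: fix $P$, and send every other vertex to a vertex of $P$ of its colour.

Define $e\colon X\to X$ as follows. Fix everything outside $C$, and fix the children containing $x,y,x'$ or $y'$. Coordinates in any other child $D$ all have the same vertices. Send all of $D$ to one of $x',y'$ whose edge contains the $\pi$-images of those vertices.

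For $r\in R$, we check (1) for $r\circ e$. The unary conditions hold because $S\subseteq S_s$ for $s\in C$. Let $\xi\in J(s)\cap J(t)$. We may assume that $s$ is moved.

* Suppose that $\xi$ has level less than $j$, or is a vertex of $P$. Then $\xi\in J(es)\cap J(et)$. By (2), both sides of the equation equal $r/\xi$.
* Suppose that $\xi$ is a vertex outside $P$. Then $t$ is also moved, and $es,et$ share the vertex $\pi(\xi)$. Their values are related by the colour of $\xi$, so (2) gives the equation.
* Suppose that $\xi$ has level greater than $j$. Then $s,t$ lie in the same child, so $es=et$. Again (2) gives the equation.

Thus $e$ is an endomorphism fixing $x$ and $y$. It is surjective, so $C$ has at most four children.

### A narrow cluster has boundedly many children

Suppose that all $(j+1)$-clusters have size at most $N$. Let $C$ be a narrow $j$-cluster. Its coordinates all have the same set $J$ of elements of levels at most $j$. Put $\theta=\bigcap J$, so that $|R/\theta|\le|A|$.

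Enumerate each child as $D=\{d_1,\dots,d_n\}$, and define its *type* to be
$$\{(r(d_1),\dots,r(d_n),r/\theta):r\in R\}.$$
There are at most $N\,2^{|A|^{N+1}}$ types.

Suppose that distinct children $D,D'$ have the same type and that $x,y\notin D$. Let $e$ send $d_i$ to $d_i'$ and fix everything else. For $r\in R$, there is $r'\in R$ with $r'\mathrel\theta r$ such that $r\circ e$ agrees with $r'$ on $D$ and with $r$ elsewhere.

A coordinate in $D$ and a coordinate outside $D$ share only elements of $J$. So $r\circ e$ satisfies (1). This makes $e$ a non-surjective endomorphism fixing $x$ and $y$, a contradiction. Hence each type occurs at most twice.

Downward induction from $j=|A|$ to $j=0$ now bounds $|X|$ in terms of $|A|$. Lemma 5 completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 4

Let $A=\{0,1,2\}$ and $U=\{0,1\}$. Write $\operatorname{Pol}\rho$ for the clone of operations preserving $\rho$. Its compatible relations are the non-empty relations primitive-positive definable from $\rho$ [G].

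### (a) A countably infinite interval

For $m\ge1$, define
$$\rho_m(x_1,\dots,x_m,y,z)\iff y,z\in U\ \text{ and }\ (x_1=\dots=x_m=2\Rightarrow y=z).$$
Let $C=\operatorname{Pol}\rho_1$. We have $U(y)\iff\rho_1(y,y,y)$ and
$$\rho_{m+n}(\bar x,\bar x',y,z)\iff\exists w\,\bigl(\rho_m(\bar x,y,w)\wedge\rho_n(\bar x',w,z)\bigr).$$
So $U$ and all the $\rho_m$ are compatible with $C$.

*Every compatible relation is definable from these.* We show that an existential quantifier can be eliminated from any conjunction of their atoms. Equalities are dealt with by substitution.

Let $Y$ be the set of variables occurring in $U$ or in one of the last two positions of some $\rho_m$. Let $W$ be the set of other variables. Record $U(y)$ for each $y\in Y$. An atom with some $x_i\in Y$ is then redundant, and we delete it.

A quantified variable in $W$ can be set to $0$, which removes the atoms containing it. To eliminate $w\in Y$, use the symmetry of the last two positions. For every pair of atoms $\rho_m(\bar x,y,w)$ and $\rho_n(\bar x',z,w)$ with $y,z\ne w$, add $\rho_{m+n}(\bar x,\bar x',y,z)$. Then delete all atoms containing $w$. This is correct because $w$ has a possible value exactly when all the values forced on it agree.

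*Every compatible relation is interdefinable with a subset of $\{U,\rho_1,\rho_2,\dots\}$.* Let $R$ be reduced, and write it as a conjunction as above, with distinct variables $x_i\in W$ in each atom. It suffices to find, for every $a\notin R$, a violated atom whose relation is definable from $R$.

If $a$ violates some $U(y)$, identifying all variables of $R$ defines $U$. Otherwise choose a violated atom $\rho_m(\bar x,y,z)$ whose set $E=\{x_1,\dots,x_m\}$ is minimal. Make the following substitution in $R$:

* keep the variables in $E$, and replace the other variables of $W$ by $y$;
* replace $t\in Y$ by $y$ if $a(t)=a(y)$, and by $z$ otherwise.

An atom involving $W\setminus E$ becomes a consequence of $U(y)\wedge U(z)$. So does an atom whose last two variables have equal values under $a$. Every other $\rho$-atom is violated by $a$, so by minimality it involves all of $E$. The substitution therefore defines exactly $\rho_m$.

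Finally, $\rho_m$ is definable from $\rho_{m+1}$ by identifying two variables. The converse fails. The tuple $(2,\dots,2,0,1)\notin\rho_{m+1}$ can be put into $\rho_{m+1}$ by changing any one chosen entry, so $\rho_{m+1}$ is not definable from relations of smaller arity.

The closed sets therefore form the chain
$$\langle\varnothing\rangle<\langle U\rangle<\langle\rho_1\rangle<\langle\rho_2\rangle<\dots<\langle\rho_1,\rho_2,\dots\rangle.$$
Each closed set containing $\rho_1$ corresponds to a strong partial clone with total part $C$. This proves (a).

### (b) Infinitely many finite cases

For $m\ge2$, let
$$\sigma_m=(A^m\times U)\setminus\{(2,\dots,2,1)\}.$$
In a primitive-positive formula over $\sigma_m$ without equalities, every quantified variable can be set to $0$. Since $U(y)\iff\sigma_m(y,\dots,y)$, every reduced relation $R$ compatible with $\operatorname{Pol}\sigma_m$ is a conjunction of $\sigma_m$-atoms.

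Let $Y$ be the set of variables occurring in last positions, and let $a\notin R$. If $a(y)=2$ for some $y\in Y$, let $e$ be the constant map to $y$.

Otherwise choose a violated atom $\sigma_m(\bar x,y)$, and put $E=\{x_1,\dots,x_m\}$. This set is disjoint from $Y$. Classify each $t\in Y$ by the set of tuples $\bar s\in E^m$ for which $\sigma_m(\bar s,t)$ occurs in the conjunction. Choose a representative of each class, with $y$ representing its own class. Let $e$ fix $E$, send each member of $Y$ to its representative, and send every other variable to $y$.

In both cases each atom is sent to an atom of the conjunction or to a consequence of the conditions $U(t)$, $t\in Y$. So $e$ is an endomorphism. Moreover $a\circ e\notin R$, and the image of $e$ has size at most $m+2^{m^m}$. By Lemma 5, $\operatorname{Pol}\sigma_m$ admits only finitely many relations. In particular it has a near-unanimity operation.

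It has none of arity at most $m+1$. Indeed, $\sigma_m$ omits $(2,\dots,2,1)$ but contains all $m+1$ tuples obtained from it by changing one entry to $0$. Hence infinitely many of these clones are distinct. ∎
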